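\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fs}{\mathfrak s}
\newcommand{\q}{/\!/}
\newcommand{\Irr}{\mathbf{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\KLR}{\{\mathrm{KLR\ parameters}\}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

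\begin{document}
\title[Geometric structure of the principal series]
{A short proof of the geometric structure theorem for the principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aubert, Baum, Plymen and Solleveld which
identifies each Bernstein component in the principal series of a split reductive
$p$-adic group with an extended quotient and with a set of enhanced Langlands
parameters. The method is an elementary criterion for a family of modules to
classify the simple modules of an algebra. This criterion passes directly to
crossed products. No 2-cocycles arise, and isogenies and disconnected groups are
treated in one step.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cG$ be a connected split reductive group over a non-archimedean local field
$F$, and let $G$ be its complex dual group. A point $\fs$ of the Bernstein spectrum
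that lies in the principal series gives rise to three sets:
\begin{itemize}
\item the Bernstein component $\Irr(\cG)^\fs$ of the smooth dual;
\item the extended quotient $(T^\fs\q W^\fs)_2$ of Bernstein's torus by his finite group;
\item the Kazhdan--Lusztig--Reeder (KLR) parameters $(\Phi,\rho)$ for $\fs$, up to
conjugation by a reductive subgroup $H$ of $G$.
\end{itemize}
Aubert, Baum, Plymen and Solleveld identified these sets with one another
\cite[Theorems 1.3 and 24.1]{ABPS1}. We give a new proof of their theorem, in the
following form. Here $\varpi$ is a uniformizer of $F$ and $q$ is the order of the
residue field.

\begin{thm}\label{thm:intro}
For every $\fs$ in the principal series of $\cG$, natural bijections form a
commutative triangle
\[
\xymatrix{ & (T^\fs\q W^\fs)_2 \ar[dl]\ar[dr] & \\
\Irr(\cG)^\fs \ar[rr] & & \KLR^\fs/H . }
\]
The representation $\pi(\Phi,\rho)$ that corresponds to $(\Phi,\rho)$ has these properties.
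\begin{enumerate}
\item Its infinitesimal character is the $H$-conjugacy class of
$\Phi\big(\varpi,\mat{q^{1/2}}{0}{0}{q^{-1/2}}\big)$.
\item It is tempered if and only if $\Phi$ is bounded on the Weil group, that is,
$\Phi(\varpi)$ lies in a compact subgroup of $H$.
\item It is essentially square-integrable if and only if no proper Levi subgroup
of $G$ contains the image of $\Phi$.
\end{enumerate}
\end{thm}

The right slanted arrow is canonical. The other two depend only on the passage from
$\cG$ to a Hecke algebra (Theorem \ref{thm:Roche}), which is also the starting point
of \cite{ABPS1} and which a Whittaker datum makes canonical. The residual
characteristic matters only in that passage. It was established by Roche \cite{Roc}
under the restrictions imposed in \cite[Theorem 24.1]{ABPS1}, and is now known
without restrictions \cite[\S\S 1--2]{Sol}. Part (3) is printed in \cite{ABPS1} with
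$H^\circ$ in place of $G$. That needs correction when these groups have different
semisimple ranks, see Remark \ref{rem:three}.

The difficulty in the theorem is that $H$ may be disconnected, and that the derived
group of $H^\circ$ need not be simply connected. In \cite{ABPS1} and in its published
successor \cite{ABPS2}, Clifford theory is applied in turn to an isogeny, to the
components of a centralizer and to the components of $H$. Each application produces
2-cocycles. Some are trivialized with the Bala--Carter classification, and the rest
are matched between the corners of the triangle. The argument also draws on theorems
of Reeder \cite{Ree} and Kato \cite{Kat}, and on Lusztig's asymptotic algebra.
Solleveld's later proof of the Langlands correspondence for the principal series
\cite{Sol} covers quasi-split groups. It goes through graded Hecke algebras and the
generalized Springer correspondence for disconnected groups \cite{AMS1,AMS2}.

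Our proof rests on two observations. First, a classification of Springer or
Kazhdan--Lusztig type amounts to saying that the intertwining operators between certain
semisimple modules are spanned by the elements of a group. In this form it passes to
any crossed product by a finite group, by Frobenius reciprocity. Second, the Hecke
algebra of $H$ is Morita equivalent to a single crossed product of an algebra to which
the theorem of Kazhdan and Lusztig applies. The steps are:
\begin{itemize}
\item Section \ref{sec:cross}: the passage to crossed products;
\item Section \ref{sec:Springer}: its application to the Springer correspondence;
\item Section \ref{sec:Borel}: the comparison of the conditions on $\rho$;
\item Section \ref{sec:Hecke}: its application to the Kazhdan--Lusztig theorem;
\item Sections \ref{sec:padic} and \ref{sec:main}: the return to $\cG$.
\end{itemize}
Apart from textbook material and Casselman's criteria, we quote four results:
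Theorems \ref{thm:Springer}, \ref{thm:fibres}, \ref{thm:KL} and \ref{thm:Roche}. The
first three concern connected groups only, and the fourth does not involve Langlands
parameters. Nothing proved in \cite{ABPS1,ABPS2,AMS1,AMS2,Ree,Kat} is used.

Several ideas come from earlier work. The treatment of an isogeny by a fixed point
algebra is due to Reeder \cite{Ree} and to Ram and Ramagge \cite{RR}, and the latter
also realize such an algebra as a corner of a crossed product. The modules that we
attach to disconnected groups occur in \cite{ABPS2,AMS2}. Springer correspondences for
such groups are in \cite{BEG,ABPS1,AMS1,DS}; Dillery and Schwein \cite{DS} avoid
cocycles by redoing the geometry on stacks. The first step of Proposition
\ref{prop:same} follows \cite[\S 17]{ABPS1}. Proposition \ref{prop:cross} is a concrete
case of the familiar principle that equivariantization preserves equivalences of
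categories. Our contribution is to reduce the theorem to it.

\section{Extended quotients and KLR parameters}\label{sec:notation}

Let $\cT\subset\cG$ be a split maximal torus and $T\subset G$ its dual. Let
$R\subset X^*(T)=X_*(\cT)$ be the root system of $G$, with a positive system $R^+$.
Write $\fs=[\cT,\chi]_\cG$, and let $\fo$ be the ring of integers of $F$. The restriction
of $\chi$ to the maximal compact subgroup of $\cT$ amounts to a homomorphism
$c\colon\fo^\times\to T$ with finite image. Put
\[
H=\Z_G(\im c),\qquad \Gamma=\pi_0(H).
\]
The roots of $H^\circ$ form $R_H=\{\alpha\in R:\alpha\circ c=1\}$, and we take
$R_H^+=R_H\cap R^+$.

For a reductive group $K$ between $T$ and $G$ write $W(K)=\mathrm N_K(T)/T$. A Borel
subgroup of $K^\circ$ containing $T$ determines an isomorphism
\begin{equation}\label{eq:Weyl}
W(K)\cong W(K^\circ)\rtimes\pi_0(K),
\end{equation}
where $\pi_0(K)$ acts through the based root datum of $K^\circ$. Another choice changes
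\eqref{eq:Weyl} by an inner automorphism.

For $t\in T$ define a character $\chi_t$ of $\cT$ by
\[
\chi_t(\lambda(u\varpi^n))=\lambda(c(u)t^n)\qquad(\lambda\in X^*(T),\ u\in\fo^\times,\ n\in\Zset).
\]
This identifies $T^\fs$ with $T$, equivariantly for $W^\fs=W(H)$. Thus
\[
(T^\fs\q W^\fs)_2=\{(t,\tau):t\in T,\ \tau\in\Irr(W^\fs_t)\}/W^\fs,
\qquad W^\fs_t=W(\Z_H(t)).
\]

Now let $K$ be any complex reductive group, and let $\cB_K$ be the variety of Borel
subgroups of $K^\circ$. Superscripts denote fixed points. Homology has complex
coefficients, and $H_\tp$ is its part of highest degree. We shall also use the
disconnected flag variety
\[
X_K=K/B_K\;\cong\;\pi_0(K)\times\cB_K,\qquad kB_K\mapsto(\bar k^{-1},kB_Kk^{-1}),
\]
where $B_K\in\cB_K$ and $\bar k$ is the component of $k$. For $S\subset K^\circ$ we get
\begin{equation}\label{eq:X}
H_*(X_K^S)=\C[\pi_0(K)]\otimes H_*(\cB_K^S),\qquad
k(d\otimes m)=d\bar k^{-1}\otimes k_*m .
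\end{equation}

Let $P(K)$ be the set of pairs $p=(t,\gamma)$, where $t\in K^\circ$ is semisimple and
$\gamma\colon\SL_2(\C)\to K^\circ$ is an algebraic homomorphism whose image commutes
with $t$. Throughout, we attach to $p$ the elements
\[
x=\gamma\mat1101,\qquad h(z)=\gamma\mat{z}{0}{0}{z^{-1}},\qquad s=t\,h(q^{1/2}).
\]
They satisfy $sxs^{-1}=x^q$. Let $B_2\subset\SL_2(\C)$ be the upper triangular subgroup.

A \emph{KLR parameter} for $\fs$ is a pair $(\Phi,\rho)$ of the following kind. The map
$\Phi\colon F^\times\times\SL_2(\C)\to G$ is a Langlands parameter with
$\Phi|_{\fo^\times}=c$, where $F^\times$ is viewed as the abelianized Weil group. Further,
$\rho$ is an irreducible representation of $\pi_0(\Z_G(\Phi))$ that occurs in
\[
H_*\big(\cB_G^{\Phi(F^\times\times B_2)}\big).
\]
If this space is nonzero, then $\Phi(F^\times)$ is a group of semisimple elements in a
Borel subgroup. Hence it lies in a maximal torus \cite[Theorem 10.6]{Bor}, and that torus
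lies in $H^\circ$. So $p=(\Phi(\varpi),\Phi|_{\SL_2(\C)})$ belongs to $P(H)$. Conversely,
each $p\in P(H)$ defines a parameter
\[
\Phi(u\varpi^n,Y)=c(u)\,t^n\,\gamma(Y),\qquad\text{with }\Z_G(\Phi)=\Z_H(p).
\]
We identify $\Phi$ with $p$.

\section{Families of modules and crossed products}\label{sec:cross}

Let $A$ be a unital $\C$-algebra. All modules will be finite dimensional. This loses no
simple modules below, since our algebras are finite over finitely generated central
subalgebras. The \emph{head} of a module is its largest semisimple quotient.

Let a group $L$ act on a set $P$. An \emph{$L$-family} consists of $A$-modules $E_p$
$(p\in P)$ and $A$-linear maps $g\colon E_p\to E_{gp}$ $(g\in L)$. These maps must define
an action of $L$ on $\bigsqcup_pE_p$, in which each stabilizer $L_p$ acts on $E_p$ through
a finite quotient. Let $V_p$ be the head of $E_p$. For an irreducible representation
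$\rho$ of $L_p$ that occurs in $E_p$, put
\[
V(p,\rho)=\Hom_{L_p}(\rho,V_p).
\]
Since $E_p=\bigoplus_\rho\rho\otimes\Hom_{L_p}(\rho,E_p)$, this is the head of
$\Hom_{L_p}(\rho,E_p)$. In particular it is nonzero. We say that the family
\emph{classifies} $A$ if $(p,\rho)\mapsto V(p,\rho)$ is a bijection from the set of
$L$-orbits of such pairs onto $\Irr(A)$.

\begin{lem}\label{lem:criterion}
An $L$-family classifies $A$ if and only if:
\begin{enumerate}
\item[(i)] every simple $A$-module is a quotient of some $E_p$;
\item[(ii)] for all $p,p'\in P$, the space $\Hom_A(V_p,V_{p'})$ is spanned by the maps
$g\in L$ with $gp=p'$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p$ and $p'$ are in different orbits, (ii) says that $V_p$ and $V_{p'}$ have no common
constituent. If they are in the same orbit, we may take $p=p'$. Then
\[
\End_A(V_p)=\bigoplus\nolimits_{\rho,\rho'}\Hom_\C(\rho,\rho')\otimes
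\Hom_A\big(V(p,\rho),V(p,\rho')\big),
\]
while by Burnside's theorem $L_p$ spans $\bigoplus_\rho\End_\C(\rho)\otimes1$. These spaces
agree exactly when the semisimple modules $V(p,\rho)$ are simple and pairwise
non-isomorphic. So (ii) says that we have an injection into $\Irr(A)$, and (i) says that it
is onto.
\end{proof}

Suppose now that $L$ is normal in a group $L^+$, and that $D=L^+/L$ is finite and acts on
$A$. Write $\bar g\in D$ for the class of $g\in L^+$. Assume that the actions of $L$ on $P$
and on $\bigsqcup_pE_p$ extend to $L^+$, by linear maps $g\colon E_p\to E_{gp}$ with
\begin{equation}\label{eq:semilinear}
g(am)=\bar g(a)\,g(m)\qquad(a\in A,\ m\in E_p).
\end{equation}
Put $A^+=A\rtimes D$. By \eqref{eq:semilinear}, the formulas
\begin{equation}\label{eq:induced}
E_p^+=A^+\otimes_AE_p,\qquad g(b\otimes m)=b\,\bar g^{-1}\otimes gm
\end{equation}
define an $L^+$-family of $A^+$-modules. For $g\in L^+$ we have an isomorphism of $A$-modules
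\begin{equation}\label{eq:summand}
V_{g^{-1}p}\longrightarrow\bar g^{-1}\otimes V_p,\qquad m\mapsto\bar g^{-1}\otimes gm .
\end{equation}

\begin{prop}\label{prop:cross}
If the $L$-family $(E_p)$ classifies $A$, then the $L^+$-family $(E_p^+)$ classifies $A^+$.
The head of $E_p^+$ is $V_p^+=A^+\otimes_AV_p$.
\end{prop}

\begin{proof}
An $A^+$-module is semisimple if and only if it is semisimple over $A$. In one direction
this is Clifford's theorem, and in the other one averages a projection over $D$. As the
$A$-radical of an $A^+$-module is $D$-stable, its heads over $A$ and over $A^+$ coincide.
Hence the head of $E_p^+=\bigoplus_{d\in D}d\otimes E_p$ is $V_p^+$.

We check the conditions of Lemma \ref{lem:criterion}. A simple $A^+$-module contains a
simple $A$-module, which is a quotient of some $E_p$. By Frobenius reciprocity it is
therefore a quotient of $E_p^+$. This gives (i). Again by Frobenius reciprocity,
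\[
\Hom_{A^+}(V_p^+,V_{p'}^+)=\bigoplus\nolimits_{d\in D}\Hom_A(V_p,\,d^{-1}\otimes V_{p'}).
\]
Choose $g\in L^+$ with $\bar g=d$. By \eqref{eq:summand} and condition (ii) for $A$, the
summand indexed by $d$ is spanned by the maps
\[
m\mapsto d^{-1}\otimes glm\qquad(l\in L,\ lp=g^{-1}p').
\]
By \eqref{eq:induced}, these are the restrictions to $1\otimes V_p$ of the operators
$gl\in L^+$, and $glp=p'$. This gives (ii).
\end{proof}

\section{The Springer correspondence for centralizers}\label{sec:Springer}

Let $K$ be a connected reductive group. By the theorems of Jacobson--Morozov and Kostant,
$\gamma\mapsto x$ matches the conjugacy classes of homomorphisms $\SL_2(\C)\to K$ with the
unipotent classes, and $\pi_0(\Z_K(\gamma))=\pi_0(\Z_K(x))$. The Springer correspondence
\cite[\S\S 3.5--3.7]{CG} can therefore be stated as follows.

\begin{thm}[Springer]\label{thm:Springer}
For $\gamma\in\Hom(\SL_2(\C),K)$, the Weyl group $W(K)$ acts on $H_\tp(\cB_K^x)$. These
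modules form a $K$-family which classifies $\C[W(K)]$.
\end{thm}

We normalize the action so that $x=1$ gives the trivial representation. It is defined by
convolution with the top homology of the Steinberg variety, with no further choices. By
transport of structure, every automorphism of $K$ then satisfies \eqref{eq:semilinear} for
its action on $W(K)$ through the based root datum.

\begin{prop}\label{prop:right}
For $t\in T$ write $M=\Z_H(t)$. The assignment
\[
(t,\gamma,\rho)\mapsto\Big(t,\ \Hom_{\Z_M(\gamma)}\big(\rho,H_\tp(X_M^x)\big)\Big)
\]
induces a canonical bijection onto $(T^\fs\q W^\fs)_2$ from the set of $H$-orbits of pairs
$(p,\rho)$, where $p\in P(H)$ is represented with $t\in T$ and $\rho$ occurs in
$H_\tp(X_M^x)$.
\end{prop}

\begin{proof}
Fix $t$ and apply Proposition \ref{prop:cross} to Theorem \ref{thm:Springer}, with
$L=K=M^\circ$ and $L^+=M$. By \eqref{eq:Weyl} we have $A^+=\C[W^\fs_t]$, and by \eqref{eq:X}
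the family \eqref{eq:induced} is $H_\tp(X_M^x)$. As $A^+$ is semisimple, we obtain a
bijection from the $M$-orbits of pairs $(\gamma,\rho)$ onto $\Irr(W^\fs_t)$. Inner
automorphisms act trivially on $\Irr(W^\fs_t)$, so the choice made in \eqref{eq:Weyl} is
irrelevant. These bijections are compatible with conjugation by $\mathrm N_H(T)$. Finally,
every semisimple element of $H^\circ$ is conjugate into $T$, and two elements of $T$ are
$H$-conjugate if and only if they are $W^\fs$-conjugate.
\end{proof}

\section{Fixed points on flag varieties}\label{sec:Borel}

We need two facts about Springer fibres. The first is from \cite{DLP}. For the second, see
\cite[p.~296 and Remark 6.5]{Sho} or \cite[\S 24]{Lus}.

\begin{thm}\label{thm:fibres}
Let $K$ be a connected reductive group and let $p\in P(K)$.
\begin{enumerate}
\item The varieties $\cB_K^x$ and $\cB_K^{s,x}$ have no homology in odd degrees.
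\item Every irreducible representation of $\pi_0(\Z_K(x))$ that occurs in $H_*(\cB_K^x)$
occurs in $H_\tp(\cB_K^x)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:loc}
Let $Y$ be a projective variety without odd homology, with commuting actions of $\C^\times$
and of an algebraic group $Z$. Then $H_*(Y)\cong H_*(Y^{\C^\times})$ as ungraded
representations of $\pi_0(Z)$.
\end{lem}

\begin{proof}
The spectral sequence for equivariant cohomology degenerates by parity. Since $\pi_0(Z)$ is
finite, it follows that $H^*_{\C^\times}(Y)\cong H^*(Y)\otimes\C[u]$ as
$\C[u][\pi_0(Z)]$-modules. By the localization theorem, the restriction map to
$H^*(Y^{\C^\times})\otimes\C[u]$ becomes an isomorphism when $u$ is inverted. Now set $u=1$
and take duals.
\end{proof}

\begin{prop}\label{prop:same}
Let $\Phi=(t,\gamma)\in P(H)$ with $t\in T$, and put $M=\Z_H(t)$. The same irreducible
representations of $Z=\Z_G(\Phi)$ occur in each of
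\[
H_*\big(\cB_G^{\Phi(F^\times\times B_2)}\big),\qquad H_*(X_H^{s,x}),\qquad H_\tp(X_M^x).
\]
\end{prop}

\begin{proof}
We compare all three with $U=H_*(X_M^{\gamma(B_2)})$.

\emph{Step 1. For $K=G$ and for $K=H$, the representation
$H_*(X_K^{\Phi(F^\times\times B_2)})$ is a nonzero multiple of $U$.}

Put $S=\Phi(F^\times)\subset T$, so that $M=\Z_K(S)$. The stabilizer in $K$ of a point of
$X_K^S$ is a Borel subgroup $B'$ of $K^\circ$ containing $S$. By \cite[Theorem 10.6]{Bor},
$S$ lies in a maximal torus of $B'$, and $M\cap B'=\Z_{B'}(S)$ is connected. That torus lies
in $M^\circ$, so it is $M^\circ$-conjugate to $T$. Hence each $M$-orbit in $X_K^S$ meets the
finite set $X_K^T$. When $B'\supset T$, the group $M\cap B'$ contains $T$ and one of each
pair of opposite root subgroups of $M^\circ$, so it is a Borel subgroup of $M^\circ$.
Therefore $X_K^S$ is the disjoint union of finitely many closed $M$-orbits, each isomorphic
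to $X_M$. It remains to take the fixed points of $\gamma(B_2)\subset M$.

\emph{Step 2. The representations $H_*(X_H^{s,x})$ and $H_*(X_M^x)$ are nonzero multiples
of $U$.}

The group $h(\C^\times)$ commutes with $s$ and with $Z$, and it normalizes the Zariski
closure of $\langle x\rangle$. So it acts on $X_H^{s,x}$ and on $X_M^x$. Since $\im c$ acts
trivially on $X_H$, the fixed loci are $X_H^{\Phi(F^\times\times B_2)}$ and
$X_M^{\gamma(B_2)}$. Apply Theorem \ref{thm:fibres}(1), Lemma \ref{lem:loc} and Step 1.

\emph{Step 3. The representations $H_*(X_M^x)$ and $H_\tp(X_M^x)$ have the same
constituents.}

Put $N=Z\cap M^\circ=\Z_{M^\circ}(\gamma)$. The group $Z/N$ acts freely on $\pi_0(M)$. So by
\eqref{eq:X}, $H_i(X_M^x)$ is a nonzero multiple of $\mathrm{Ind}_N^ZH_i(\cB_M^x)$ whenever
the latter is nonzero, and vanishes otherwise. The claim follows from Frobenius reciprocity
and Theorem \ref{thm:fibres}(2).
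\end{proof}

\begin{rem}
The inclusions of fixed loci in Step 2 are asserted to be homotopy equivalences in
\cite[Proposition 17.1]{ABPS1}. That is too strong. For a subregular $x\in\SL_3(\C)$ the
Springer fibre is connected, while its fixed locus under $h$ consists of three points.
\end{rem}

\section{Modules of extended affine Hecke algebras}\label{sec:Hecke}

For a connected reductive group $K$ with maximal torus $T_K$, let $\cH(K)$ be the affine
Hecke algebra of its based root datum, with parameter $q$. It has the Bernstein basis
$\theta_\lambda T_w$, with $\lambda\in X^*(T_K)$ and $w\in W(K)$. The $\theta_\lambda$ span
a copy of $\cO(T_K)$, and the \emph{weights} of a module are the points of $T_K$ that occur
in its restriction to this subalgebra. Automorphisms of $K$ act on $\cH(K)$ through the
based root datum. We call a module
\begin{itemize}
\item \emph{tempered} if $|\lambda(y)|\le1$ for all weights $y$ and all dominant $\lambda$;
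\item \emph{discrete} if $|\lambda(y)|<1$ for all weights $y$ and all nonzero dominant
$\lambda$ in the root lattice.
\end{itemize}
We call $p=(t,\gamma)\in P(K)$ \emph{bounded} if $t$ lies in a compact subgroup. We call it
\emph{discrete} if no proper Levi subgroup of $K$ contains both $t$ and $\im\gamma$.

\begin{thm}[Kazhdan--Lusztig]\label{thm:KL}
Let $K$ be the product of a simply connected semisimple group and a torus. For $p\in P(K)$,
the algebra $\cH(K)$ acts on $E_p=H_*(\cB_K^{s,x})$. These modules form a $K$-family which
classifies $\cH(K)$. If $V$ is a simple quotient of $E_p$, then:
\begin{enumerate}
\item the weights of $V$ are conjugate to $s$;
\item $V$ is tempered if and only if $p$ is bounded;
\item $V$ is discrete if and only if $p$ is discrete.
\end{enumerate}
\end{thm}

These are \cite[Theorems 7.12, 8.2 and 8.3]{KL}, normalized so that a regular $x$ gives the
Steinberg module. The torus factor only contributes a character. In \cite{KL} the results
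are phrased in terms of $(s,x)$. By \cite[\S 2]{KL}, the map $p\mapsto(s,x)$ is a bijection
on conjugacy classes, and $\Z_K(p)$ is a maximal reductive subgroup of $\Z_K(s,x)$, so the
two formulations agree.

We record two symmetries of these modules, which also appear in \cite{Ree,ABPS1}. For
$z\in\Z(K)$ put $zp=(zt,\gamma)$, and let $z$ act on $\cH(K)$ by
\[
z(\theta_\lambda T_w)=\lambda(z)^{-1}\theta_\lambda T_w .
\]
This is an automorphism because the roots are trivial on $z$.

\begin{lem}\label{lem:sym}
Relation \eqref{eq:semilinear} holds for the map $\sigma_*\colon E_p\to E_{\sigma p}$ induced
by an automorphism $\sigma$ of $K$. It also holds for $z\in\Z(K)$, acting as the identity
map from $E_p$ to $E_{zp}$.
\end{lem}

\begin{proof}
We recall how $\cH(K)$ acts \cite[\S\S 7.6 and 8.1]{CG}. Its elements are represented by
$K\times\C^\times$-equivariant K-theory classes on the Steinberg variety. The element
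$\theta_\lambda$ is a line bundle on the diagonal, on which $\Z(K)$ acts by $\lambda$. The
generator for a simple root $\alpha$ is built from the $\mathbb P^1$-fibration of $\cB_K$ of
type $\alpha$ and its relative cotangent bundle, on which $\Z(K)$ acts trivially. A class is
localized to the fixed points of $(s,q)$, is evaluated at $(s,q)$, and then acts by
convolution.

An automorphism $\sigma$ carries the classes for $\lambda$ and $\alpha$ to those for
$\sigma\lambda$ and $\sigma\alpha$, and it commutes with these operations. This proves the
first claim. A central $z$ acts trivially on all the varieties involved. So replacing $s$ by
$zs$ changes neither the fixed loci nor the action on their normal bundles. Its only effect
is to multiply the evaluated class of $\theta_\lambda T_w$ by $\lambda(z)$. This proves the
second claim.
\end{proof}

We return to $H$ and define $\cH(H)=\cH(H^\circ)\rtimes\Gamma$. For its modules, the words
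weight, tempered and discrete refer to the restriction to $\cH(H^\circ)$. An element of
$P(H)$ is discrete if it is so for $H^\circ$.

\begin{thm}\label{thm:ext}
For $p\in P(H)$, the algebra $\cH(H)$ acts canonically on $H_*(X_H^{s,x})$. These modules
form an $H$-family which classifies $\cH(H)$. Their simple quotients satisfy {\rm(1)--(3)} of
Theorem \ref{thm:KL}, with conjugacy taken in $H$.
\end{thm}

\begin{proof}
\emph{Step 1. The groups.}
Let $\tilde H$ be the product of $\Z(H^\circ)^\circ$ and the simply connected cover of the
derived group of $H^\circ$. Let $C$ be the finite central kernel of $\tilde H\to H^\circ$, and
let $\tilde T$ be the preimage of $T$. Conjugation by $H$ lifts to an action on $\tilde H$,
in which $H^\circ$ acts by inner automorphisms. Put
\[
L=H^\circ,\qquad L^+=C\rtimes H,\qquad D=L^+/L=C\rtimes\Gamma .
\]
Then $L^+$ acts on $P(\tilde H)$, with $C$ acting by $\tilde p\mapsto z\tilde p$.

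Let $(t,\gamma)\in P(H)$. The map $\gamma$ has a unique lift to $\tilde H$, because
$\SL_2(\C)$ is simply connected. By uniqueness, this lift commutes with every lift of $t$.
Thus $C$ acts freely on $P(\tilde H)$, with quotient $P(H)$. Consequently the $L^+$-orbits in
$P(\tilde H)$ are the $H$-orbits in $P(H)$. Moreover, if $\tilde p$ lifts $p$, the projection
$L^+\to H$ maps $L^+_{\tilde p}$ isomorphically onto $\Z_H(p)$.

\emph{Step 2. The crossed product.}
Put $A=\cH(\tilde H)$. Since $C$ acts trivially on $\cB_{\tilde H}=\cB_H$, the conjugation
action of $\tilde H$ on the modules $E_{\tilde p}$ factors through $L$. So by Theorem
\ref{thm:KL} they form an $L$-family which classifies $A$. By Lemma \ref{lem:sym}, the action
extends to $L^+$ and satisfies \eqref{eq:semilinear}. By Proposition \ref{prop:cross}, the
$L^+$-family $(E^+_{\tilde p})$ classifies $A^+=A\rtimes D$.

\emph{Step 3. The Morita equivalence.}
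Let $e=|C|^{-1}\sum_{z\in C}z\in A^+$. This idempotent commutes with $\Gamma$. The fixed
algebra $A^C$ is spanned by the $\theta_\lambda T_w$ with $\lambda\in X^*(T)$, so
\[
eA^+e\cong A^C\rtimes\Gamma=\cH(H).
\]
For $\lambda\in X^*(\tilde T)$ we have
\[
\theta_\lambda\,e\,\theta_\lambda^{-1}=|C|^{-1}\sum\nolimits_{z\in C}\lambda(z)\,z .
\]
Every character of $C$ extends to $\tilde T$, so these elements include all the primitive
idempotents of $\C[C]$, whose sum is $1$. Hence $A^+eA^+=A^+$, and $V'\mapsto eV'$ is an
equivalence from $A^+$-modules to $\cH(H)$-modules. We also see that
\begin{equation}\label{eq:span}
V'=\sum\nolimits_\lambda\theta_\lambda\,eV' .
\end{equation}
The equivalence sends $E_{\tilde p}^+$ to
\[
\bigoplus\nolimits_{d\in\Gamma}de\otimes E_{\tilde p}
\;=\;\cH(H)\otimes_{\cH(H^\circ)}H_*(\cB_H^{s,x})\;=\;H_*(X_H^{s,x}).
\]
By Lemma \ref{lem:sym} this module does not depend on the lift $\tilde p$ of $p$. Comparing
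\eqref{eq:induced} with \eqref{eq:X}, we see that $L^+$ acts through the geometric action of
$H$. An equivalence preserves heads and simple modules. So by Steps 1 and 2, this $H$-family
classifies $\cH(H)$.

\emph{Step 4. The weights.}
A simple quotient of $H_*(X_H^{s,x})$ has the form $V=eV'$, where $V'$ is a summand of
$V_{\tilde p}^+$. By \eqref{eq:summand}, the restriction of $V'$ to $A$ is a direct sum of
simple quotients of modules $E_{g\tilde p}$ with $g\in L^+$. By \eqref{eq:span}, the weights
of $V$ are exactly the images in $T$ of the weights of $V'$. Each $g\tilde p$ lifts an
$H$-conjugate of $p$, so it is bounded or discrete exactly when $p$ is. Since $X^*(T)$ has
finite index in $X^*(\tilde T)$, properties (1)--(3) follow from Theorem \ref{thm:KL}.
\end{proof}

\section{Exponents of principal series representations}\label{sec:padic}

A positive system $Q\subset R$ determines a Borel subgroup of $\cG$ containing $\cT$, namely
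the one whose coroots form $Q$. Let $I_Q$ and $r_Q$ be the associated normalized induction
and Jacquet functors. For $\pi\in\Irr(\cG)^\fs$, let $\Ex_Q(\pi)$ be the set of $t\in T$ such
that $\chi_t$ occurs in $r_Q\pi$. By Frobenius reciprocity,
\begin{equation}\label{eq:Ex}
\Ex_Q(\pi)=\{t\in T:\Hom_\cG(\pi,I_Q\chi_t)\neq0\}.
\end{equation}

\begin{thm}[Roche, Solleveld]\label{thm:Roche}
The Bernstein block of $\fs$ is equivalent to the category of all $\cH(H)$-modules, by a
functor $\pi\mapsto V_\pi$ such that, for irreducible $\pi$, the set of weights of $V_\pi$ is
$\Ex_{R^+}(\pi)$.
\end{thm}

Under the conditions of \cite[Remark 4.13]{Roc}, this is \cite[Theorem 8.2 and \S 9]{Roc};
see \cite{AR} for fields of positive characteristic. For arbitrary $F$ it is
\cite[Theorems 1.1 and 2.7]{Sol}, with the parameters for split groups given in
\cite[\S 1]{Sol}. There $V_\pi=\Hom_\cG(\Pi_\fs,\pi)$, where $\Pi_\fs$ is Bernstein's
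progenerator, induced along $-R^+$. The statement about weights is then second adjointness,
and the algebra isomorphism is determined by a Whittaker datum. Right modules become left
modules through the anti-automorphism of $\cH(H)$ that fixes $\cO(T)$ and inverts the indices
$w\in W^\fs$.

\begin{lem}\label{lem:Cass}
Let $\pi\in\Irr(\cG)^\fs$.
\begin{enumerate}
\item The representation $\pi$ is tempered if and only if $V_\pi$ is tempered.
\item It is essentially square-integrable if and only if $V_\pi$ is discrete and $R_H$ has
the same rank as $R$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Casselman's criteria \cite[Theorems 4.4.6 and 6.5.1]{Cas}, \cite[\S\S III.1--2]{Wal}.
Every exponent of $r_{R^+}\pi$ is $W(G)$-conjugate to some $\chi_t$, and
$\chi_t(\lambda(\varpi))=\lambda(t)$. So the criteria say that $\pi$ is tempered if and only
if
\[
|\lambda(t)|\le1\quad\text{for all $Q$, all $t\in\Ex_Q(\pi)$ and all $Q$-dominant }\lambda\in X^*(T).
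\]
Likewise $\pi$ is essentially square-integrable if and only if strict inequality holds for
all nonzero $Q$-dominant $\lambda\in\Zset R$. Conjugating by $W(H^\circ)$, we may restrict to
the systems $Q$ that contain $R_H^+$.

We claim that $\Ex_Q(\pi)$ is the same for all these $Q$. Their chambers make up the dominant
chamber of $R_H^+$, which is convex. So it suffices to compare two systems $Q$ and $Q'$
separated by a single wall, belonging to a root $\alpha\notin R_H$. For such a root the
character $\chi_t\circ\alpha$ of $F^\times$ is ramified. In semisimple rank one, the
representations induced from $\chi_t$ and from $s_\alpha\chi_t$ have the same constituents,
and they are irreducible unless $s_\alpha\chi_t=\chi_t$ or
$\chi_t\circ\alpha=|\cdot|^{\pm1}$. In our situation they are therefore isomorphic. Induction
in stages gives $I_Q\chi_t\cong I_{Q'}\chi_t$, and \eqref{eq:Ex} proves the claim.

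Thus each of these sets $\Ex_Q(\pi)$ is the set of weights of $V_\pi$. A character $\lambda$
is dominant for one of these $Q$ exactly when it is $R_H^+$-dominant. This proves (1). If the
ranks agree, then $\Zset R_H$ has finite index in $\Zset R$, and (2) follows in the same way.
Otherwise some nonzero $\lambda\in\Zset R$ is orthogonal to all coroots of $H^\circ$. Then
$\lambda$ and $-\lambda$ are both $R_H^+$-dominant, and they cannot both satisfy the strict
inequality.
\end{proof}

\section{The main result}\label{sec:main}

We can now assemble the triangle.

\begin{thm}\label{thm:main}
Let $(\Phi,\rho)$ be a KLR parameter for $\fs$, conjugated so that $t=\Phi(\varpi)\in T$, and
put $M=\Z_H(t)$. Define
\[
\tau(\Phi,\rho)=\Hom_{\Z_G(\Phi)}\big(\rho,H_\tp(X_M^x)\big).
\]
Define $\pi(\Phi,\rho)$ to be the $\cG$-representation whose $\cH(H)$-module is the head of
\[
\Hom_{\Z_G(\Phi)}\big(\rho,H_*(X_H^{s,x})\big).
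\]
Then $(\Phi,\rho)\mapsto(t,\tau(\Phi,\rho))$ and $(\Phi,\rho)\mapsto\pi(\Phi,\rho)$ are
bijections from $\KLR^\fs/H$ onto $(T^\fs\q W^\fs)_2$ and $\Irr(\cG)^\fs$, respectively.
Together with the map $(t,\tau(\Phi,\rho))\mapsto\pi(\Phi,\rho)$, they satisfy all the
assertions of Theorem \ref{thm:intro}.
\end{thm}

\begin{proof}
By Proposition \ref{prop:same}, a pair $(\Phi,\rho)$ with $\Phi\in P(H)$ is a KLR parameter
if and only if $\rho$ occurs in $H_\tp(X_M^x)$, and also if and only if $\rho$ occurs in
$H_*(X_H^{s,x})$. So the first map is bijective by Proposition \ref{prop:right}, and the
second by Theorems \ref{thm:ext} and \ref{thm:Roche}. The triangle commutes by the definition
of its third side. Write $\pi=\pi(\Phi,\rho)$.

(1) Take a weight $y$ of $V_\pi$. By Theorem \ref{thm:Roche} and \eqref{eq:Ex}, $\pi$ embeds
in $I_{R^+}\chi_y$, so its infinitesimal character is $W^\fs y$. By Theorem \ref{thm:ext},
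$y$ is $H$-conjugate to $s$.

(2) By Lemma \ref{lem:Cass} and Theorem \ref{thm:ext}, $\pi$ is tempered if and only if $t$
lies in a compact subgroup. As $\im c$ is finite, this means that $\Phi(F^\times)$ is bounded.

(3) Suppose that $R_H$ has smaller rank than $R$. Then $\pi$ is not essentially
square-integrable, by Lemma \ref{lem:Cass}. Also, the centralizer of $\Z(H^\circ)^\circ$ is a
proper Levi subgroup of $G$ which contains $\im\Phi$.

Suppose that the ranks agree, so that $\Z(H^\circ)^\circ=\Z(G)^\circ$. By Lemma \ref{lem:Cass}
and Theorem \ref{thm:ext}, $\pi$ is essentially square-integrable if and only if no proper Levi
subgroup of $H^\circ$ contains $\im\Phi$. This says that every torus in $H^\circ$ which
centralizes $\Phi$ lies in $\Z(G)^\circ$. Every torus in $G$ which centralizes $\Phi$ lies in
$H^\circ$. So the condition holds exactly when no proper Levi subgroup of $G$ contains
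$\im\Phi$.
\end{proof}

\begin{rem}\label{rem:three}
The proof shows that part (3) of \cite[Theorem 24.1]{ABPS1}, with Levi subgroups of $H^\circ$,
holds as printed when $R_H$ and $R$ have the same rank. It can fail otherwise. Take
$\cG=\GL_2(F)$ and $\chi=\chi_1\otimes\chi_2$ with $\chi_1/\chi_2$ ramified. Then $H=T$ has no
proper Levi subgroup, yet no element of $\Irr(\cG)^\fs$ is essentially square-integrable.
\end{rem}

\begin{rem}
For connected $H$ we recover the maps of \cite[Theorem 22.3]{ABPS1}. Indeed $X_H=\cB_H$, so
our definition of $\pi(\Phi,\rho)$ is Reeder's. Next, $\tau(\Phi,\rho)$ is the $t$-weight space
of the module that the affine Springer correspondence attaches to $(t,x,\rho)$, as normalized in
\cite[\S 19]{ABPS1}. There, as here, the left slanted arrow is defined by commutativity. Its
further description by means of the asymptotic algebra, given there for connected $H$, is not
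needed for Theorem \ref{thm:intro}, and we have not reproved it.
\end{rem}

\end{document}
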